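\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beats}{\succ}
\newcommand{\dd}{\,\mathrm{d}}

\title{Dice with many balanced moments\\ form a quasirandom tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
One die beats another if it is more likely to roll the higher number. Conrey, Gabbard, Grant, Liu and Morrison conjectured that random $n$-sided dice with a prescribed face-sum form a quasirandom tournament. Cornacchia and Hązła disproved a version of this conjecture and asked whether a natural change of the model makes it true. We answer their question. If the first $d$ moments of uniform faces are prescribed, then the tournament is quasirandom if and only if $d\to\infty$. We prove this for continuous faces with $d\le\sqrt n/\log n$, which is within a logarithm of the range where such dice exist, and for integer faces with $d\le(\log n)/6$. No fixed finite family of statistics achieves the same, for any continuous face distribution. More precisely, the number of statistics that must be balanced to make $k$ dice form a uniformly random tournament has its threshold at $k^2$, and moments attain it. For every face density bounded above and below on an interval, we also determine the transition from transitive to quasirandom behavior.
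\end{abstract}

\section{Introduction}

A \emph{die} is a list $A=(a_1,\ldots,a_n)$ of real numbers, called faces. We write $A\beats B$, and say that $A$ \emph{beats} $B$, when the margin
\[
M(A,B):=\frac1n\sum_{i,j=1}^n\sgn(a_i-b_j)
\]
is positive. This relation can have cycles, such as $(2,4,9)\beats(1,6,8)\beats(3,5,7)\beats(2,4,9)$. In fact, every tournament arises from some set of dice~\cite{MM67}.

Conrey, Gabbard, Grant, Liu and Morrison~\cite{CGG16} asked which tournaments arise from \emph{random} dice. Their die is a uniformly random multiset of $n$ numbers from $[n]$ with the face-sum of the standard die $(1,\ldots,n)$. They conjectured that this model is \emph{quasirandom} in the sense of Chung and Graham~\cite{CG91}: for every fixed $k$, each tournament on $k$ independent dice has probability $2^{-\binom k2}+o(1)$ as $n\to\infty$. Polymath~\cite{Pol25} proved the case $k=3$, with sequences in place of multisets. Cornacchia and Hązła then showed that the continuous version of the conjecture fails for $k=4$.

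\begin{theorem}[\cite{CH25}]\label{thm:ch}
There is $\eps>0$ such that, for large $n$, four dice with iid uniform faces in $[0,1]$, each conditioned on face-sum $n/2$, form a transitive tournament with probability at least $3/8+\eps$.
\end{theorem}

The quasirandom value is $3/8$. Sah and Sawhney~\cite{SS24} expressed the limiting tournament of both integer models through a Gaussian bilinear form, and so disproved the original conjecture. Changing the face distribution makes matters worse. Hązła, Mossel, Ross and Zheng~\cite{HMRZ20} showed, under mild assumptions, that dice with a non-uniform density and a prescribed face-sum are transitive with high probability. Cornacchia and Hązła~\cite{CH25} asked whether some natural modification of the model is quasirandom, or whether something prevents this. In this paper we give both a quasirandom model and an obstruction, and the two match.

Given a face distribution $\mu$, call a die \emph{$d$-balanced} if
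\[
\frac1n\sum_{i=1}^n a_i^j=\int x^j\dd\mu(x)\qquad\text{for }j=1,\ldots,d\;.
\]
All the results above concern $d=1$. For $\mu$ uniform on $[n]$, the condition says that the die has the same first $d$ power sums as the standard die. Our first result is that the conjecture becomes true as soon as $d$ grows, however slowly.

\begin{theorem}\label{thm:main}
Let $d=d(n)\ge1$, and consider either of the following models:
\begin{enumerate}
\item dice with iid uniform faces in $[0,1]$ conditioned to be $d$-balanced, where $d\le\sqrt n/\log n$;
\item uniformly random $d$-balanced multisets, or sequences, of $n$ numbers from $[n]$, where $d\le(\log n)/6$.
\end{enumerate}
The model is quasirandom if and only if $d\to\infty$.
\end{theorem}

The first range cannot be much improved. A $d$-balanced die is an equal-weight quadrature formula of degree $d$, and by a theorem of Bernstein (see~\cite{Pel10}) none exists once $d\ge C\sqrt n$.

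One may hope that a few well-chosen statistics could replace many moments. We show that they cannot, and we determine how many are needed. Take any atomless face distribution $\mu$ and functions $f_1,\ldots,f_d\in L^2(\mu)$ that do not depend on $n$. Call them \emph{regular} if the sum of the vectors $(f_j(a_i))_{j\le d}$ over some fixed number of iid faces has a bounded density. This is the usual hypothesis that gives a meaning to conditioning on exact values.

\begin{theorem}\label{thm:threshold}
Condition iid faces on $\sum_if_j(a_i)=n\int f_j\dd\mu$ for $d\ge1$ regular statistics. As $n\to\infty$, the tournament on $k$ dice has a limiting law $\pi_k$. Let $\delta_k$ be its total variation distance from the uniform law.
\begin{enumerate}
\item There is an absolute constant $c>0$ such that $\pi_4(\mathrm{transitive})\ge3/8+c/d$.
\item If $k^2/d\to\infty$, then $\delta_k\to1$, uniformly in the distribution and the statistics.
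\item For uniform faces and $f_j(x)=x^j$, we have $\delta_k\to0$ whenever $k^2/d\to0$. Moreover,
\[
\pi_4(\mathrm{transitive})=\frac38+\frac{3+o(1)}{4\pi^2d}\qquad\text{as }d\to\infty\;.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:ch} is the case of part~1 with uniform faces and the single statistic $f_1(x)=x$.

Next, we turn to non-uniform faces. The result of~\cite{HMRZ20} suggests that uniformity is essential for intransitivity. It turns out that what matters is how well polynomials approximate the distribution function. For $\tau\ge0$, let $\mathrm{Th}_k(\tau)$ be Thurstone's random tournament~\cite{Thu27} on $[k]$, in which, for $i<j$,
\[
i\beats j\iff\tau(Z_i-Z_j)+G_{ij}>0\;,
\]
where all $Z_i$ and $G_{ij}$ are independent standard Gaussians.

\begin{theorem}\label{thm:phase}
Fix a density on $[0,1]$ bounded above and below by positive constants, with distribution function $F$. Condition iid faces from this density to be $d$-balanced, where $1\le d\le\sqrt n/\log n$, and let
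\[
\Delta_n:=\sqrt{nd}\,\min_{\deg P\le d}\|F-P\|_{L^2[0,1]}\;.
\]
\begin{enumerate}
\item For fixed $k\ge3$, $k$ dice are transitive with probability $1-o(1)$ if and only if $\Delta_n\to\infty$.
\item Three dice form a cycle with probability $1/4+o(1)$ if and only if $\Delta_n\to0$.
\item The model is quasirandom if and only if $\Delta_n\to0$ and $d\to\infty$.
\end{enumerate}
If $d\to\infty$, then there is $\tau_n=\Theta(\Delta_n)$ such that, for every fixed $k$, the tournament on $k$ dice is within $o(1)$ of $\mathrm{Th}_k(\tau_n)$ in total variation.
\end{theorem}

The minimum in $\Delta_n$ is $\cO(d^{-2})$ for a Lipschitz density and exponentially small for an analytic one~\cite{DL93}. So, within our range, \emph{every} positive Lipschitz density gives a quasirandom model once $d/n^{1/3}\to\infty$. For an analytic density, $d\ge C\log n$ suffices, with $C$ depending on the density.

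The main difficulty is to condition exactly on almost $\sqrt n$ equations. Doing so yields a local limit theorem that may be of separate interest.

\begin{theorem}\label{thm:local}
For a density and $d$ as in Theorem~\ref{thm:phase}, let $p_1,\ldots,p_d$ be the orthonormal polynomials of degrees $1,\ldots,d$. For iid faces, the vector $n^{-1/2}\sum_i(p_j(a_i))_{j\le d}$ has a continuous density, whose value at the origin is $(1+o(1))(2\pi)^{-d/2}$.
\end{theorem}

Peled~\cite{Pel10} proved such a statement for the uniform distribution and fixed $d$, with no quantitative bound on $n$. He proposed comparing what random nodes can achieve with Bernstein's bound. Theorem~\ref{thm:local} matches that bound up to a logarithm.

Two questions about the ranges remain open. We do not know whether the factor $\log n$ can be removed from Theorem~\ref{thm:main}. We also do not know what happens to integer dice beyond logarithmic $d$, where arithmetic constraints appear. For example, $(z-1)^{d+1}$ divides $\sum_iz^{a_i}-\sum_{x\in[n]}z^x$, and evaluating at $z=-1$ shows that the number of even faces is deterministic once $2^d>n$.

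\paragraph{Proof strategy}
As in~\cite{Pol25,CH25}, the margin against a fixed opponent is a sum $\sum_ig(a_i)$, and we need a conditional central limit theorem for such sums. Given one, we replace the dice by Gaussian processes, one at a time. This leads to a skew-symmetric operator, which for $d=1$ and uniform faces is, up to scaling, the operator of~\cite{SS24}. Its singular values decay like $1/j$, so the first few carry a constant share of the variance. This is what prevents quasirandomness. Balancing $d$ moments removes the large singular values and leaves about $d$ of comparable size. No other $d$ statistics can do substantially better.

The central limit theorem requires the asymptotics of a Fourier integral over polynomials $P$ of degree at most $d$. The integrand is large whenever $P$ is mostly close to $2\pi\mathbb Z$. Such a polynomial may jump between multiples of $2\pi$, or be huge near an endpoint, at a cost of only $\exp(-\Theta(n/d^2))$. Hence we cannot afford volume estimates that lose a factor $C^d$. We use a pointwise Remez inequality to confine the irregular behavior to two intervals at the ends of $[0,1]$. We then apply the Brascamp--Lieb inequality, which loses essentially nothing between these intervals. Its use for Fourier integrals goes back to Ball~\cite{Bal89}; see~\cite{GV25} for another application to conditional limit theorems.

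The threshold $d\approx k^2$ is an analogue of the threshold $d\approx k^3$ for random geometric graphs~\cite{BDER16}. By skew-symmetry triangles carry no signal, and 4-cycles take over, as they do for bipartite Wishart matrices~\cite{BBH21}.

\paragraph{Organization}
Section~\ref{sec:outline} states the main steps and deduces Theorems~\ref{thm:main}--\ref{thm:phase} from them. Section~\ref{sec:clt} proves the central limit theorem and Theorem~\ref{thm:local}. Section~\ref{sec:gaussian} deals with Gaussian dice.

\paragraph{Notation}
We take $n$ large throughout, and $\log$ denotes the natural logarithm. The norm $\|\cdot\|$ and the inner product are those of real $L^2(\mu)$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. On a finite-dimensional subspace of $L^2(\mu)$, $\mathrm dP$ is the induced Lebesgue measure. We write $\dist(t)$ for the distance from $t$ to $2\pi\mathbb Z$, and $\cO_p,o_p$ for bounds in probability. Unless called absolute, implied constants may depend on whatever is fixed as $n\to\infty$.

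\section{Proof outline}\label{sec:outline}

\subsection{Central limit theorem}

Let $V\subset L^2(\mu)$ be the $(d+1)$-dimensional space spanned by the constants and the balanced statistics. Let $H:=V^\perp$, and let $\Pi$ be the orthogonal projection onto $H$. We treat three settings together.
\begin{itemize}
\item[(M)] \emph{Moments.} The measure $\mu$ has a fixed density on $[0,1]$ with values in $[1/L,L]$, and $V$ consists of the polynomials of degree at most $d\le\sqrt n/\log n$.
\item[(I)] \emph{Integer dice}, rescaled so that $\mu$ is uniform on $\{1/n,\ldots,1\}$. Here $V$ consists of the polynomials of degree at most $d\le(\log n)/6$.
\item[(S)] \emph{Fixed regular statistics.} Applying the distribution function to all faces preserves the margins, so we take $\mu$ uniform on $[0,1]$.
\end{itemize}
In (M) and (S), the conditioned die is the weak limit of dice conditioned to satisfy the constraints up to an error tending to zero (see Claim~\ref{cl:bartlett}). For a die $A$, let
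\[
X_A(g):=\frac1{\sqrt n}\sum_{i=1}^n\Big(g(a_i)-\int g\dd\mu\Big)\;.
\]
For a balanced die, $X_A(g)=X_A(\Pi g)$. In the multiset model, put $\ell(t):=-it-\log(2-e^{it})$ and $\sigma^2:=2$. In all other cases, put $\ell(t):=e^{it}-1-it$ and $\sigma^2:=1$. Either way, $\operatorname{Re}\ell\le0$ and
\begin{equation}\label{eq:ell}
\ell(t)=-\sigma^2t^2/2+\cO\big(\min(t^2,|t|^3)\big)\;.
\end{equation}
Finally, let $\Psi(h):=\exp\big(n\int\ell(h)\dd\mu\big)$.

\begin{theorem}\label{thm:clt}
Fix $R>0$. In each of the three settings, uniformly over $g\in H$ with $\|g\|\le R$,
\[
\EE e^{iX_A(g)}=\Psi(g/\sqrt n)+o(1)\;.
\]
\end{theorem}

\subsection{Reduction to Gaussian dice}

Let $Sg(x):=\int\sgn(x-y)g(y)\dd\mu(y)$, and define
\[
T:=\Pi S\Pi\;,\qquad u:=\Pi S1\;,\qquad\beta:=\|T\|_{\mathrm{HS}}\;,\qquad r:=\frac{\beta^4}{\tr T^4}\;,\qquad\tau:=\frac{\sqrt n\,\|u\|}{\beta}\;.
\]
The operator $T$ is skew-adjoint, and $r\ge1$ is its effective rank. For atomless $\mu$ we have $S1=2F-1$. In both models of Theorem~\ref{thm:main}, the function $S1$ is affine on the support of $\mu$, so $u=0$.

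For a balanced die $B$, let $w_B(x):=X_B(\sgn(x-\cdot))$ and $Y_B:=\Pi w_B$. Then $\langle Y_B,g\rangle=-X_B(Tg)$. We have $\sum_j\sgn(x-b_j)=nS1(x)+\sqrt n\,w_B(x)$. Summing over $x=a_1,\ldots,a_n$, and using $\int S1\dd\mu=0$ and $\int w_B\dd\mu=-X_B(S1)$, gives
\begin{equation}\label{eq:margin}
M(A,B)=\sqrt n\,\big(X_A(u)-X_B(u)\big)+X_A(Y_B)\;.
\end{equation}

A \emph{Gaussian die} is a centered Gaussian process $X$ on $L^2(\mu)$ with covariance $\sigma^2\langle\Pi f,\Pi g\rangle$. We define $w$ and $Y$ for it by the same formulas, and we use~\eqref{eq:margin} to define its margins. The kernel of $T$ is antisymmetric, so $X_A(Y_B)=-X_B(Y_A)$ almost surely for independent dice of either kind. Independent Gaussian dice give the \emph{Gaussian tournament}. Since $u=0$ whenever $\sigma\ne1$, we may take $\sigma=1$ when studying its law.

\begin{lemma}\label{lem:invariance}
In each setting and for fixed $k$, the probability that $k$ balanced dice form a given tournament differs by $o(1)$ from the same probability for Gaussian dice. In particular, ties have probability $o(1)$.
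\end{lemma}

\subsection{The Gaussian tournament}

The Gaussian tournament is governed by $\tau$ and $r$. We first estimate $r$.

\begin{lemma}\label{lem:spectrum}
\begin{enumerate}
\item In all settings, $\beta^2=\Omega(1/d)$ and $r=\cO(d)$, with absolute constants.
\item In (M) and (I), $\|T\|=\cO(1/d)$, $\beta^2=\Theta(1/d)$ and $r=\Theta(d)$.
\item In (M) with uniform faces, $r=2d+5$.
\end{enumerate}
\end{lemma}

The next three lemmas concern Gaussian dice only, and hold uniformly over all choices of $\mu$ and $V$.

\begin{lemma}\label{lem:thurstone}
If $k$ is fixed and $r\to\infty$, then the Gaussian tournament is within $o(1)$ of $\mathrm{Th}_k(\tau)$ in total variation.
\end{lemma}

\begin{lemma}\label{lem:four}
Let $u=0$. Three Gaussian dice form a cycle with probability $1/4$. Four are transitive with probability $\frac38(1+q)$, where $q=\Theta(1/r)$ with absolute constants, and $rq\to4/\pi^2$ as $r\to\infty$.
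\end{lemma}

\begin{lemma}\label{lem:many}
Let $u=0$. The total variation distance between the Gaussian tournament on $k$ dice and the uniform tournament
\begin{enumerate}
\item tends to $1$ if $k^2/r\to\infty$;
\item tends to $0$ if $\|T\|^2=\cO(\beta^2/d)$ and $k^2/d\to0$.
\end{enumerate}
\end{lemma}

\subsection{Proofs of Theorems~\ref{thm:main}, \ref{thm:threshold} and~\ref{thm:phase}}

By Lemma~\ref{lem:invariance} we may work with Gaussian dice. The last term of~\eqref{eq:margin} then has variance $\beta^2$. So if $\tau\to\infty$, any fixed number of dice are, with high probability, linearly ordered by the values $X_A(u)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $\tau=0$ and $r=\Theta(d)$. If $d\to\infty$, then Lemma~\ref{lem:thurstone} applies, and $\mathrm{Th}_k(0)$ is uniform. If $d$ is bounded along a subsequence, then Lemma~\ref{lem:four} rules out quasirandomness.
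\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If $u\ne0$, then $\tau\to\infty$. So $\pi_k$ is the uniform law on linear orders, and parts~1 and~2 are clear. If $u=0$, then the Gaussian tournament does not depend on $n$, and its law is $\pi_k$. All three parts now follow from Lemmas~\ref{lem:spectrum}, \ref{lem:four} and~\ref{lem:many}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
We have $u=2\Pi F$, so $\tau=\Theta(\Delta_n)$ by Lemma~\ref{lem:spectrum}. Lemma~\ref{lem:thurstone} gives the last assertion of the theorem. For the others, pass to a subsequence along which $\tau\to\tau_*\in[0,\infty]$ and $d$ is constant or tends to infinity.

If $\tau_*=\infty$, the dice are transitive with high probability. If $\tau_*<\infty$ and $d$ is constant, then $u=0$. By Lemma~\ref{lem:four}, the cycle probability is then $1/4$ and the model is not quasirandom. In the remaining case, the limit is $\mathrm{Th}_k(\tau_*)$, whose cycle probability is
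\[
1-3\Pr[1\beats2\text{ and }1\beats3]=\frac14-\frac3{2\pi}\arcsin\frac{\tau_*^2}{1+2\tau_*^2}\;.
\]
This lies strictly between $0$ and $1/4$ unless $\tau_*=0$, in which case the limit is uniform.
\end{proof}

\section{CLT for balanced dice}\label{sec:clt}

In this section we prove Theorems~\ref{thm:local} and~\ref{thm:clt}. Most of the work concerns setting (M). The other two settings are treated in Section~\ref{sec:other}.

\subsection{Conditioning and characteristic functions}

Let $V_0$ be the space of mean-zero functions in $V$, with orthonormal basis $p_1,\ldots,p_d$. For iid faces, let $\Sigma_n:=\sum_{i\le n}(p_j(a_i))_{j\le d}$. Define
\[
\varphi(h):=\int e^{ih}\dd\mu\;,\qquad I(h):=\int_{V_0}\varphi(P+h)^n\dd P\;.
\]
We will use the following hypothesis, for some $m<n$ and $D<\infty$:
\begin{equation}\label{eq:integrable}
\int_{V_0}\Big|\int we^{iP}\dd\mu\Big|^m\dd P\le D\qquad\text{for every measurable complex $w$ with $|w|\le1$.}
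\end{equation}
The next claim is a form of Bartlett's formula~\cite{Bar38}.

\begin{claim}\label{cl:bartlett}
Under~\eqref{eq:integrable}, $\Sigma_n$ has a continuous density, equal to $(2\pi)^{-d}I(0)$ at the origin. If $I(0)>0$, then the law of the die given $|\Sigma_n|\le\delta$ converges weakly as $\delta\to0$. In the limit, the die is balanced, each face has a law absolutely continuous with respect to $\mu$, and $\EE\exp\big(i\sum_jh(a_j)\big)=I(h)/I(0)$ for all real measurable $h$.
\end{claim}

\begin{proof}
For $|w_j|\le1$, the measure $\EE[\prod_jw_j(a_j);\Sigma_n\in\cdot\,]$ has Fourier transform $\prod_j\int w_je^{iP}\dd\mu$. This is integrable by Hölder's inequality, so the measure has a continuous density, and
\[
\EE\Big[\prod_jw_j(a_j)\;\Big|\;|\Sigma_n|\le\delta\Big]\to\frac1{I(0)}\int_{V_0}\prod_j\Big(\int w_je^{iP}\dd\mu\Big)\dd P\;.
\]
Continuous $w_j$ identify the weak limit. Since $n-1\ge m$, the right side is continuous in each $w_j$ with respect to the $L^1(\mu)$ norm. By a monotone class argument, it therefore equals the expectation under the limit law for all measurable $w_j$. This gives absolute continuity and the formula. The die is balanced because $I(h)=I(0)$ for $h\in V_0$.
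\end{proof}

In setting (S), suppose that $\Sigma_{m'}$ has a bounded density. That density lies in $L^2$ and dominates the density of $\EE[\prod_{j\le m'}w(a_j);\Sigma_{m'}\in\cdot\,]$. So Plancherel's theorem gives~\eqref{eq:integrable} with $m=2m'$. For moments we need a quantitative version.

\begin{lemma}\label{lem:integrable}
In setting (M), \eqref{eq:integrable} holds with $m=d(2d+1)$ and $D=e^{\cO(d^2)}$.
\end{lemma}

\begin{proof}
The map $a\mapsto(\sum_{i\le d}a_i^j/j)_{j\le d}$ on $[0,1]^d$ has Jacobian $\Delta(a)=\prod_{j<i}(a_i-a_j)$. By Newton's identities it is $d!$-to-one where $\Delta\ne0$. So the image of Lebesgue measure has density $\rho=d!/|\Delta|$. With $p=1+\frac1{2d}$,
\[
\int\rho^p=(d!)^{1/(2d)}\int_{[0,1]^d}|\Delta|^{-1/(2d)}\le\sqrt d\,3^d\;.
\]
Here we integrated out $a_d,a_{d-1},\ldots$ in turn, using Hölder's inequality and $\int_0^1|x-y|^{-1/2}\dd x\le3$.

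The image of $(w\mu)^{\otimes d}$ has density at most $L^d\rho$ in modulus. Its Fourier transform at $\theta$ is $(\int we^{iP_\theta}\dd\mu)^d$, where $P_\theta=\sum_j\theta_jx^j/j$. The exponent conjugate to $p$ is $2d+1$, so the Hausdorff--Young inequality gives
\[
\int_{\mathbb R^d}\Big|\int we^{iP_\theta}\dd\mu\Big|^{m}\dd\theta\le(2\pi)^dL^m\Big(\int\rho^p\Big)^{2d}=e^{\cO(d^2)}\;.
\]
Finally, the map $\theta\mapsto P_\theta-\int P_\theta\dd\mu$ onto $V_0$ has Jacobian at most $1$, by Hadamard's inequality.
\end{proof}

\subsection{Tools}

Let $f$ be a real polynomial of degree at most $d$. We use the classical inequalities of Markov and Bernstein~\cite{DL93}:
\[
\sup_{[0,1]}|f'|\le2d^2\sup_{[0,1]}|f|\;,\qquad|f'(x)|\le\frac{d\sup_{[y,z]}|f|}{\sqrt{(x-y)(z-x)}}\quad(y<x<z)\;.
\]
We also import two deeper results.

\begin{lemma}[Pointwise Remez inequality, {\cite[Theorem 4]{Erd92}}]\label{lem:remez}
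There are absolute constants $s_0,C>0$ with the following property. If $|f|\le1$ on $[0,1]$ outside a set of Lebesgue measure at most $s\le s_0$, then for $0<x<1$,
\[
|f(x)|\le\exp\Big(Cd\min\Big(\sqrt s,\frac s{\sqrt{x(1-x)}}\Big)\Big)\;.
\]
\end{lemma}

\begin{lemma}[Brascamp--Lieb inequality, in the form of~\cite{Bal89}]\label{lem:bl}
Suppose that finitely many unit vectors $e_x$ in a Euclidean space and weights $c_x>0$ satisfy $\sum_xc_x\,e_x\otimes e_x=\mathrm{Id}$. Then, for integrable $f_x:\mathbb R\to[0,\infty)$,
\[
\int\prod_xf_x(\langle P,e_x\rangle)^{c_x}\dd P\le\prod_x\Big(\int f_x\Big)^{c_x}\;.
\]
\end{lemma}

\begin{claim}\label{cl:sup}
In (M) and (I), we have $\|P\|_\infty=\cO(d\|P\|)$ for $P\in V$, and $\|\Pi f\|_\infty=\cO(\|f\|_\infty+d\|\Pi f\|)$ for every bounded function $f$.
\end{claim}

\begin{proof}
By Markov's inequality, $|P|\ge\frac12\sup_{[0,1]}|P|$ on an interval of length $1/(4d^2)$. This interval has $\mu$-measure $\Omega(d^{-2})$, which gives the first bound. For the second, take $P=f-\Pi f$ and note that $|\Pi f|\ge\frac12\sup|P|-\|f\|_\infty$ on the interval.
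\end{proof}

From here until Section~\ref{sec:other} we work in setting (M). Let
\[
K(x):=\max_{P\in V,\ \|P\|=1}P(x)^2\;,\qquad\kappa(x):=C_0\,d\min\Big(d,\frac1{\sqrt{x(1-x)}}\Big)\;,\qquad Z:=\Big(\frac{2\pi}n\Big)^{(d+1)/2}.
\]
In terms of the Legendre polynomials $\mathrm P_j$, we have $1\le K(x)\le L\sum_{j\le d}(2j+1)\mathrm P_j(2x-1)^2$. By the classical bound $|\mathrm P_j(\cos\theta)|\le\min(1,(j\sin\theta)^{-1/2})$, we can fix $C_0$ so that $K\le\kappa/2$. Direct calculation gives
\begin{equation}\label{eq:kappa}
\kappa\le n\;,\qquad\int\kappa^2\dd\mu=\cO(d^2\log n)=o(n)\;,\qquad\int_{\min(x,1-x)\le a}\kappa\dd\mu=\cO(d\sqrt a)\quad(a>0)\;.
\end{equation}
The following is our volume estimate. Apart from a constant and the term in $y$, it loses only on the exceptional set $U$.

\begin{lemma}\label{lem:volume}
Let $U\subset[0,1]$ be measurable and let $y\in L^2(\mu)$. Integrating over those $P\in V$ with $|P|\le1$ on $U^c:=[0,1]\setminus U$, we have
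\begin{multline*}
\int\exp\Big(-n\int_{U^c}\Big(\frac{P^2}2-\frac{P^4}{12}+y\sin P\Big)\dd\mu-2\int_U\kappa\log(1+|P|)\dd\mu\Big)\dd P\\
\le Z\exp\Big(\cO\Big(1+n\|y\|^2+\log n\int_U\kappa\dd\mu\Big)\Big)\;.
\end{multline*}
\end{lemma}

\begin{proof}
We start in one dimension, with $\lambda\ge1$ and $y\in\mathbb R$. Symmetrizing in $t$, and using $t^2/2-t^4/12\ge t^2/3$ on $[-1,1]$, we get
\begin{align}
\int_{-1}^1e^{-\lambda(t^2/2-t^4/12+y\sin t)}\dd t
&\le\int_{\mathbb R}\Big(e^{-\lambda t^2/2}+e^{-\lambda t^2/3}\Big(\frac{\lambda t^4}{12}+\cosh(2\lambda yt)-1\Big)\Big)\dd t\nonumber\\
&=\sqrt{\frac{2\pi}\lambda}\Big(1+\cO(1/\lambda)+\cO\big(e^{3\lambda y^2}-1\big)\Big)
\le\sqrt{\frac{2\pi}\lambda}\,e^{\cO(1/\lambda+\lambda y^2)}\;.\label{eq:onedim}
\end{align}

Next, replace $\mu$ by a finitely supported probability measure whose function $K$ is at most $\kappa$ and which satisfies $\int\kappa^2\dd\mu\le n$. For $x$ in its support, define $e_x\in V$ by $\langle P,e_x\rangle=P(x)/\sqrt{K(x)}$, and let $c_x:=K(x)\mu(\{x\})$. These satisfy the hypothesis of Lemma~\ref{lem:bl}, and $\sum_xc_x=d+1$.

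For $x\notin U$, let $f_x(s)$ be the integrand on the left of~\eqref{eq:onedim}, extended by zero, with $t=s\sqrt{K(x)}$, $\lambda=n/K(x)$ and $y=y(x)$. For $x\in U$, let $f_x(s):=(1+|s|\sqrt{K(x)})^{-2}$. The integrand in the lemma is at most $\prod_xf_x(\langle P,e_x\rangle)^{c_x}$, and
\[
\int f_x\le\sqrt{\frac{2\pi}n}\cdot
\begin{cases}\exp\big(\cO(K(x)/n+ny(x)^2/K(x))\big)&\text{if }x\notin U,\\ \sqrt n&\text{if }x\in U.\end{cases}
\]
Lemma~\ref{lem:bl} now gives the required bound.

For the original $\mu$, apply this to the empirical measure of $N$ independent samples, and let $N\to\infty$ with $n$ fixed. Almost surely the inner product on $V$ converges, and hence so do $\mathrm dP$ and, uniformly, $K$. So the two conditions above eventually hold. By the strong law and Fubini's theorem, almost surely the right side converges and the integrand converges for almost every $P$. Fatou's lemma finishes the proof.
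\end{proof}

\subsection{Polynomials that stay close to \texorpdfstring{$2\pi\mathbb Z$}{2 pi Z}}

For $P\in V$, let $b(P)$ be the Lebesgue measure of $\{x\in[0,1]:\dist(P(x))>1/2\}$. Call $P$ \emph{flat} on an interval if there is an integer $j$ such that $|P-2\pi j|\le1$ on the whole interval.

\begin{claim}\label{cl:crossing}
Let $J\subset[0,1]$ be a closed interval of length at least $\delta>0$, and let $v:=\sup_J|P'|$. If $\sup_J|P''|\le\max(1,v)/\delta$ and $P$ is not flat on $J$, then $b(P)\ge\delta/200$.
\end{claim}

\begin{proof}
By continuity, some $x_0\in J$ has $\dist(P(x_0))>1$. If $v\delta\le100$, then $\dist(P)>1/2$ at all points of $J$ within $\delta/200$ of $x_0$, and we are done.

Otherwise $v>1$, so $v/2\le|P'|\le v$ on some subinterval of length $\delta/2$. Its image under $P$ is an interval of length at least $v\delta/4>25$, at least half of which is at distance more than $1/2$ from $2\pi\mathbb Z$. The preimage of that part has measure at least $\delta/8$.
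\end{proof}

In particular, by Markov's inequality,
\begin{equation}\label{eq:gap}
b(P)\ge\frac1{400d^2}\qquad\text{whenever $P$ is not flat on $[0,1]$.}
\end{equation}
The next lemma says that if $b(P)$ is small, then $P$ is flat except near the endpoints, and is not too large there.

\begin{lemma}\label{lem:structure}
For every $b$ with $1/(400d^2)\le b\le s_0/3$ there is a set $U\subset[0,1]$ with the following property. Every $P\in V$ with $b(P)\le b$ has a translate $\widetilde P\in P+2\pi\mathbb Z$ such that $|\widetilde P|\le1$ on $U^c$ and
\[
\log n\int_U\kappa\dd\mu+\int_U\kappa\log(1+|\widetilde P|)\dd\mu=\cO\big(d^2b\log^{3/2}n\big)\;.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the derivative.} Up to finitely many points, the set $\{|P'|>n^2\}$ is a union of at most $3d$ intervals on which $P'$ is monotone and of constant sign. Traverse one of them in the direction of increasing $|P'|$. Then $P$ passes alternately through windows of length $1$, where $\dist\le1/2$, and gaps of length $2\pi-1$. The first visit to a window takes time at most $n^{-2}$. Each later visit takes less time than the crossing of the preceding gap. Hence $\{|P'|>n^2\}$ has measure at most $2b+3d/n^2\le3b$. Since $\sqrt b=\cO(bd)$, Lemma~\ref{lem:remez} applied to $P'/n^2$ gives
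\begin{equation}\label{eq:derivative}
|P'(x)|\le n^2e^{\cO(b\kappa(x))}\;.
\end{equation}

\emph{Step 2: flatness in the middle.} Let $a:=C_1d^2b^2\log n$, where $C_1$ is a large constant. If $a>1/8$, take $U=[0,1]$ and choose $\widetilde P$ with $|\widetilde P(1/2)|\le\pi$.

Otherwise, write $J_t:=[t,1-t]$ and take $U:=[0,1]\setminus J_{2a}$. Let $v(t):=\max(1,\sup_{J_t}|P'|)$. On $J_a$ we have $b\kappa=\cO(1)$, so $v(a)\le n^3$ by~\eqref{eq:derivative}. Put $\eps:=a/\lceil3\log n\rceil$. As $v(2a)\ge1$, there is $t\in[a,2a-\eps]$ with $v(t)\le e\,v(t+\eps)$. Bernstein's inequality on $J_t$ gives
\[
\sup_{J_{t+\eps}}|P''|\le\frac{2d\,v(t)}{\sqrt\eps}\le\frac{v(t+\eps)}\delta\;,\qquad\text{where }\delta:=\frac{\sqrt\eps}{6d}\;.
\]
For $C_1$ large enough we have $\delta>200b$. So, by Claim~\ref{cl:crossing}, $P$ is flat on $J_{t+\eps}\supset J_{2a}$. This determines $\widetilde P$.

\emph{Step 3: the ends.} In both cases, $\int_U\kappa\dd\mu=\cO(d\sqrt a)=\cO(d^2b\sqrt{\log n})$ by~\eqref{eq:kappa}. The function $\kappa$ increases from $1/2$ towards the endpoints. Integrating~\eqref{eq:derivative} from $1/2$ therefore gives $\log(1+|\widetilde P|)=\cO(\log n+b\kappa)$. The lemma follows from the bound on $\int\kappa^2\dd\mu$ in~\eqref{eq:kappa}.
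\end{proof}

\subsection{Proof of Theorems~\ref{thm:local} and~\ref{thm:clt} in setting (M)}

Let $g\in H$ with $\|g\|\le R$, and put $h:=g/\sqrt n$. Let $\psi(f):=\int(1-\cos f)\dd\mu$, so that $|\Psi(f)|=e^{-n\psi(f)}$. For $P\in V_0$ and real $t$ we have $\Psi(P+t+h)=\exp(ne^{it}\varphi(P+h)-n-int)$. Expanding the exponential gives
\[
\int_{-\pi}^\pi\Psi(P+t+h)\dd t=\omega_n\,\varphi(P+h)^n\;,\qquad\text{where }\omega_n:=\frac{2\pi e^{-n}n^n}{n!}\sim\sqrt{\frac{2\pi}n}\;.
\]
We will show that
\begin{equation}\label{eq:goal}
\omega_nI(h)=Z\big(\Psi(h)+o(1)\big)\;.
\end{equation}
Both theorems then follow from Claim~\ref{cl:bartlett}. Fix $c_0\in(0,1/2)$ so small that $\psi(P)\le c_0$ implies $b(P)\le s_0/3$, and let
\[
\mathcal N:=\Big\{P\in V:\Big|\int P\dd\mu\Big|\le\pi,\ \psi(P)\le c_0\Big\}\;.
\]
We will use two elementary inequalities, valid for all real $t$ and $z$:
\begin{align}
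1-\cos(t+z)&\ge t^2/2-t^4/24+z\sin t-z^2/2\;,\label{eq:cos1}\\
1-\cos(t+z)&\ge(1-\cos t)/2-z^2/2\;.\label{eq:cos2}
\end{align}

\paragraph{Term 1: outside $\mathcal N$.}
Adding $h$ changes $\varphi$ and $\psi$ by at most $R/\sqrt n$. In Lemma~\ref{lem:integrable} we have $m=o(n)$ and $D=e^{o(n)}$. So the polynomials $P\in V_0$ with $|\varphi(P)|<1-c_0$ contribute at most $(1-c_0/2)^{n-m}D=e^{-\Omega(n)}$ to $I(h)$. For these $P$, no translate $P+t$ lies in $\mathcal N$.

The remaining $P\in V_0$ form a set of volume at most $2^mD=e^{o(n)}$, and $|\Psi(P+t+h)|\le e^{-c_0n/2}$ unless $P+t\in\mathcal N$. Since $Z=e^{-o(n)}$, we conclude that
\[
\omega_nI(h)=\int_{\mathcal N}\Psi(P+h)\dd P+o(Z)\;.
\]

\paragraph{Term 2: polynomials in $\mathcal N$ that are not flat on $[0,1]$.}
By~\eqref{eq:gap}, these fall into $\cO(\log n)$ classes of the form $b/2<b(P)\le b$, with $b$ as in Lemma~\ref{lem:structure}. Fix a class and the corresponding set $U$. The map $P\mapsto\widetilde P$ preserves volume and $|\Psi(P+h)|$, and it is injective on $\mathcal N$ up to a null set. Applying~\eqref{eq:cos1} on $U^c$ and~\eqref{eq:cos2} on $U$, we get
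\[
n\psi(\widetilde P+h)\ge n\int_{U^c}\Big(\frac{\widetilde P^2}2-\frac{\widetilde P^4}{12}+h\sin\widetilde P\Big)\dd\mu+\frac{nb}{768L}-\frac{R^2}2\;.
\]
Indeed, the leftover terms, $\widetilde P^4/24$ on $U^c$ and $(1-\cos\widetilde P)/2$ on $U$, are at least $1/384$ wherever $\dist(P)>1/2$. By Lemmas~\ref{lem:volume} and~\ref{lem:structure}, the class contributes at most
\[
Z\exp\Big(-\frac{nb}{768L}+\cO\big(1+d^2b\log^{3/2}n\big)\Big)\le Ze^{-\Omega(\log^2n)}\;,
\]
because $d^2\log^{3/2}n=o(n)$ and $nb\ge(\log^2n)/400$. The total over all classes is $o(Z)$.

\paragraph{Term 3: flat polynomials.}
What remains is $\mathcal G:=\{P\in V:\|P\|_\infty\le1,\ \psi(P)\le c_0\}$. Let $P$ now be a Gaussian random polynomial with density $Z^{-1}e^{-n\|P\|^2/2}$, and let $W:=\Psi(P+h)e^{n\|P\|^2/2}$. The integral over $\mathcal G$ equals $Z\EE[W;\mathcal G]$.

The value $P(x)$ has variance $K(x)/n=\cO(\log^{-2}n)$. By Markov's inequality for polynomials, $\|P\|_\infty$ is at most twice the maximum of $|P|$ on a grid of $\cO(d^2)$ points. A union bound gives $\|P\|_\infty=o_p(1)$, so $\Pr[\mathcal G]\to1$. Also $\EE[|W|^2;\mathcal G]=\cO(1)$, by~\eqref{eq:cos1} and Lemma~\ref{lem:volume} with $U=\emptyset$ and $y=2h$. By uniform integrability, it suffices to show that $W/\Psi(h)\to1$ in probability.

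Since $\langle P,h\rangle=0$, the ratio $W/\Psi(h)$ is the exponential of
\[
n\int\Big(\ell(P)+\frac{P^2}2\Big)\dd\mu+n\int\ell(P)(e^{ih}-1)\dd\mu+in\int P\,\ell(h)\dd\mu\;.
\]
Let $\zeta:=n\int P^4\dd\mu$. By~\eqref{eq:kappa}, $\EE\zeta=\frac3n\int K^2\dd\mu=o(1)$.

The first term is $-\frac i6n\int P^3\dd\mu+\cO(\zeta)$. The function $n\int P^3\dd\mu$ has mean zero, and its gradient has norm at most $3n\|P^2\|$. By the Gaussian Poincaré inequality, its variance is at most $9\EE\zeta$. The second term is at most $R\sqrt\zeta/2$ in modulus, by Cauchy--Schwarz. The third has expected modulus at most $n\int\sqrt{K/n}\;h^2\dd\mu=\cO(d/\sqrt n)$. So all three terms are $o_p(1)$, uniformly in $g$. This proves~\eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:clt} in settings (I) and (S)}\label{sec:other}

We keep the notation $h=g/\sqrt n$ and $Z=(2\pi/n)^{(d+1)/2}$.

\paragraph{Integer dice.}
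Label the support by $[n]$. We use the representation from~\cite[Section 2]{SS24}. The multiplicities $\xi_x$ of the values $x\in[n]$ are iid variables of mean one, conditioned on $\sum_x(\xi_x-1)P(x)=0$ for all $P\in V$. They are Poisson for sequences and geometric for multisets. In both cases $\EE e^{it(\xi_x-1)}=e^{\ell(t)}$. Let $\Lambda\subset V$ be the lattice of polynomials with values in $2\pi\mathbb Z$, which is generated by $2\pi\binom xj$ for $0\le j\le d$. Orthogonality of characters gives
\[
\EE e^{iX_A(g)}=\int_{V/\Lambda}\Psi(P+h)\dd P\Big/\int_{V/\Lambda}\Psi(P)\dd P\;.
\]
The torus $V/\Lambda$ has volume at most $(2\pi n^d)^{d+1}=e^{\cO(\log^3n)}$. For some constant $c>0$ we have $\operatorname{Re}\ell(t)\le-2c\dist(t)^2$, and hence
\begin{equation}\label{eq:discrete}
|\Psi(P+h)|=\cO\Big(\exp\Big(-c\sum_x\dist(P(x))^2\Big)\Big)\;.
\end{equation}

We localize the integral in the manner of~\cite{KLP17}. Suppose first that $\dist(P)\le2^{-d}$ on $[n]$. Rounding $P$ to $2\pi\mathbb Z$ gives a sequence whose differences of order $d+1$ lie in $2\pi\mathbb Z\cap[-2,2]=\{0\}$. This sequence therefore belongs to $\Lambda$. So $P$ is congruent to a unique polynomial that is bounded by $1$ on $[n]$.

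Suppose instead that $\dist(P(x_0))>2^{-d}$ for some $x_0$. For $\Omega(n/d)$ steps $s\ne0$, the points $x_0+js$ with $0\le j\le d+1$ lie in $[n]$. The difference of order $d+1$ along these points vanishes, so $\dist(P(x_0+js))\ge2^{-2d-1}$ for some $j\ge1$. Each point arises in this way from at most $d+1$ steps. Hence $\sum_x\dist(P(x))^2=\Omega(n16^{-d}d^{-2})\ge\sqrt n$. By~\eqref{eq:discrete}, such $P$ contribute $o(Z)$.

We are left with polynomials bounded by $1$ on $[n]$. By~\eqref{eq:discrete}, those with $n\|P\|^2>\log^2n$ contribute at most $Ze^{\cO(d)-\Omega(\log^2n)}=o(Z)$. Every $P$ with $n\|P\|^2\le\log^2n$ has $\|P\|_\infty=\cO(n^{-1/2}\log^2n)$, by Claim~\ref{cl:sup}. Since $\ell'''$ is bounded,
\[
\ell(P+h)=\ell(h)-\sigma^2(P^2/2+Ph)+\cO\big(|P|(P^2+h^2)\big)\;.
\]
Summing over $x$ and using $\langle P,h\rangle=0$ gives $\Psi(P+h)=\Psi(h)e^{-\sigma^2n\|P\|^2/2+o(1)}$. So the whole integral equals $\sigma^{-d-1}Z(\Psi(h)+o(1))$; note that both error terms above remain negligible after multiplication by $\sigma^{d+1}$. Dividing by the case $h=0$ finishes the proof.

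\paragraph{Fixed statistics.}
We have $n^{d/2}I(h)=\int_{V_0}\varphi(P/\sqrt n+h)^n\dd P$. For fixed $P\in V_0$,
\[
n\big(\varphi(P/\sqrt n+h)-1\big)=n\int\ell(P/\sqrt n)\dd\mu+n\int\ell(h)\dd\mu+\int\sqrt n\big(e^{iP/\sqrt n}-1\big)\big(ig+\sqrt n\,\ell(h)\big)\dd\mu\;.
\]
The first term tends to $-\|P\|^2/2$. In the last term, the first factor tends to $iP$ in $L^2$, and $\langle P,g\rangle=0$. The function $\sqrt n\,\ell(h)$ is bounded in $L^2$ and tends to zero in $L^1$, so it tends to zero weakly in $L^2$. Thus the last term vanishes in the limit, and $\varphi(P/\sqrt n+h)^n=e^{-\|P\|^2/2}\Psi(h)+o(1)$, uniformly in $g$.

It remains to justify integrating this over $P$. On $V_0$, a power of $\varphi$ is the Fourier transform of a density with finite second moments. So $1-|\varphi(P)|\ge2c\min(1,\|P\|^2)$ for some $c>0$. Since $1-|\varphi(f)|=\min_t\int(1-\cos(f+t))\dd\mu$, inequality~\eqref{eq:cos2} gives
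\[
1-|\varphi(P/\sqrt n+h)|\ge c\min(1,\|P\|^2/n)-R^2/(2n)\;.
\]
Hence the integrand is $\cO(e^{-c\|P\|^2})$ for $\|P\|\le\sqrt n$. By~\eqref{eq:integrable}, the rest of the integral is $e^{-\Omega(n)}$. Therefore $I(h)=(2\pi/n)^{d/2}(\Psi(h)+o(1))$, and Claim~\ref{cl:bartlett} applies.\qed

\section{Gaussian dice}\label{sec:gaussian}

This section contains the proofs of Lemmas~\ref{lem:invariance}--\ref{lem:many}. We write $\lambda_1\ge\lambda_2\ge\cdots$ for the singular values of $T$, and start with the lemma that describes them.

\subsection{Proof of Lemma~\ref{lem:spectrum}}

For atomless $\mu$, the eigenvalues of $S$ are $\pm2i/((2j-1)\pi)$ for $j\ge1$, with eigenfunctions $e^{\mp i(2j-1)\pi F}$. In setting (I), $S$ is skew-circulant, with eigenvalues $\frac in\cot\frac{(2j-1)\pi}{2n}$ for $j\in[n]$. So the $j$-th singular value of $S$ is $\cO(1/j)$ for all $j$, and $\Omega(1/j)$ for $j\le3d+2$.

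The operator $T$ is a compression of $S$, and $S-T$ has rank at most $2d+2$. Hence $\lambda_j=\cO(1/j)$ and $\lambda_d=\Omega(1/d)$. This gives $\beta^2=\Omega(1/d)$ and $\tr T^4=\Omega(d^{-3})$. By Cauchy--Schwarz,
\[
\beta^2\le\sum_{j\le d}\lambda_j^2+\cO(1/d)=\cO\big(\sqrt{d\tr T^4}\big)\;,
\]
which proves part~1.

For part~2, let $\|g\|=1$. In (M), let $v:=Sg$. In (I), let $v$ be the piecewise linear interpolant of the values of $Sg$ on the support, constant on $[0,1/n]$. In both cases $|v|\le1$ and $\|v'\|_{L^2[0,1]}=\cO(1)$. By Jackson's inequality~\cite{DL93}, the best approximation $P$ of $v$ of degree at most $d$ in $L^2[0,1]$ has error $\cO(1/d)$. In (M), this gives $\|v-P\|=\cO(1/d)$ directly. In (I), passing to $L^2(\mu)$ adds at most $\|v'-P'\|_{L^2[0,1]}/n=\cO(d^3/n)$, by Claim~\ref{cl:sup} and Markov's inequality. Thus $\|T\|\le\|\Pi S\|=\cO(1/d)$. The first inequality in the last display now gives $\beta^2=\cO(1/d)$, and $r\ge\beta^2/\|T\|^2=\Omega(d)$.

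For part~3, let $p_j$ be the orthonormal Legendre polynomials on $[0,1]$. The identity $(2j+1)\mathrm P_j=\mathrm P_{j+1}'-\mathrm P_{j-1}'$ gives $Sp_j=c_jp_{j+1}-c_{j-1}p_{j-1}$ for $j\ge1$, where $c_j=((2j+1)(2j+3))^{-1/2}$. The sums
\[
\beta^2=2\sum_{j>d}c_j^2=\frac1{2d+3}\;,\qquad\tr T^4=\sum_{j>d}\big(2c_j^4+4c_j^2c_{j+1}^2\big)=\frac1{(2d+3)^2(2d+5)}
\]
both telescope, and so $r=2d+5$.\qed

\subsection{Proof of Lemma~\ref{lem:invariance}}

Passing to a subsequence, we may assume that $d$ is constant or tends to infinity. Let $s^2:=n\|u\|^2+\beta^2$. Call a random function $g=g_n\in H$ \emph{spread} if
\[
\|g\|=\cO_p(1)\qquad\text{and}\qquad\int g^2\min(1,|g|/\sqrt n)\dd\mu=o_p(1)\;.
\]
Fixed linear combinations of spread functions are spread.

\begin{claim}\label{cl:spread}
The function $\sqrt n\,u/s$ is spread. So is $Y/s$, for both balanced and Gaussian dice.
\end{claim}

\begin{proof}
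By Theorem~\ref{thm:clt} and~\eqref{eq:ell}, we have $1-\EE\cos X(g)=\cO(\|g\|^2)+o(1)$ uniformly over $g\in L^2(\mu)$; for $\|g\|>1$ this is trivial. Take $g=\sum_jG_jg_j$, with independent standard Gaussians $G_j$, and average over them. We obtain
\begin{equation}\label{eq:tight}
\EE\min\Big(1,\sum_jX(g_j)^2\Big)=\cO\Big(\sum_j\|g_j\|^2\Big)+o(1)\;,
\end{equation}
uniformly over finite, and hence countable, families $(g_j)$. This clearly holds for Gaussian dice too. Let $(e_j)$ be an orthonormal basis of $H$, so that $\langle Y,e_j\rangle=-X(Te_j)$. Taking $g_j=\eps Te_j/\beta$ with $\eps$ small shows that $\|Y\|=\cO_p(\beta)$.

\emph{Case 1: setting (S), or (M) with constant $d$.} Here $\mu$ and $V$ are fixed, so $\sqrt n\,u/s$ is a bounded multiple of a fixed function. The projection of $Y$ onto $e_1,\ldots,e_N$ is a combination of fixed functions with tight coefficients. So both are spread. By~\eqref{eq:tight}, the norm of the rest of $Y$ tends to zero in probability as $n\to\infty$ and then $N\to\infty$. Since $s\ge\beta>0$, the claim follows.

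\emph{Case 2: setting (I), or (M) with $d\to\infty$.} It suffices to show that both functions have supremum norm $o_p(\sqrt n)$. Recall that $s\ge\beta=\Omega(d^{-1/2})$. In (I) we have $u=0$. In (M), the function $S1$ is Lipschitz, so by Jackson's inequality it is uniformly within $\cO(1/d)$ of a polynomial in $V$. Claim~\ref{cl:sup} gives $\|u\|_\infty=\cO(1/d+d\|u\|)=o(s)$, as required.

For $Y=\Pi w$, we first show that $\|w\|_\infty=\cO_p(n^{1/6})$. For a Gaussian die, $\Var(w(x)-w(y))=\cO(|x-y|)$ on the support of $\mu$, so Dudley's entropy bound even gives $\cO_p(1)$. For a balanced die, let $N:=\lceil n^{1/3}\rceil$. By~\eqref{eq:tight}, $\sum_{j=0}^Nw(j/N)^2=\cO_p(N)$. The function $w+\sqrt n\,S1$ is nondecreasing, and $S1$ changes by $\cO(1/N)$ between grid points. So $\|w\|_\infty=\cO_p(\sqrt N+\sqrt n/N)=\cO_p(n^{1/6})$. Now Claim~\ref{cl:sup} gives
\[
\|Y\|_\infty/s=\cO_p\big(n^{1/6}\sqrt d+d\big)=o_p(\sqrt n)\;.\qedhere
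\]
\end{proof}

Fix real numbers $\theta_{ij}$, and consider $\sum_{i<j}\theta_{ij}M(A_i,A_j)/s$ for independent dice, each balanced or Gaussian. By~\eqref{eq:margin}, this sum equals $X_{A_i}(g)$ plus a term not involving $A_i$. Here $g$ is a fixed linear combination of $\sqrt n\,u/s$ and the functions $Y_{A_j}/s$ with $j\ne i$. So $g$ is spread and independent of $A_i$. By Theorem~\ref{thm:clt} and~\eqref{eq:ell},
\[
\EE\big[e^{iX_{A_i}(g)}\bigm|(A_j)_{j\ne i}\big]=e^{-\sigma^2\|g\|^2/2}+o_p(1)\;,
\]
whichever kind of die $A_i$ is. We replace the $k$ dice one at a time. It follows that the characteristic functions of the vector of normalized margins $M(A_i,A_j)/s$ in the two models differ by $o(1)$ pointwise.

In the Gaussian model, each normalized margin is an $L^2$ limit of centered polynomials of degree at most two in independent Gaussians, and has variance $\Theta(1)$. Such variables are tight. By the Carbery--Wright inequality~\cite{CW01}, they lie in $[-\eps,\eps]$ with probability $\cO(\sqrt\eps)$. So every subsequence has a further subsequence along which both vectors converge to the same law, under which no coordinate has an atom at zero. The lemma follows.\qed

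\subsection{Proof of Lemma~\ref{lem:thurstone}}

Let $e$ be a unit vector in $H$ with $u=\|u\|e$. Given the first $j-1$ Gaussian dice, the variables $X_j(e)$ and $X_j(Y_i)/\beta$, for $i<j$, are jointly centered Gaussian. Their covariance matrix is the Gram matrix of $e,Y_1/\beta,\ldots,Y_{j-1}/\beta$. It tends to the identity in probability, because $\EE\|Y_1\|^2=\beta^2$ and
\[
\Var\|Y_1\|^2=\frac{2\beta^4}r\;,\qquad\EE\langle Y_1,Y_2\rangle^2=\frac{\beta^4}r\;,\qquad\EE\langle Y_1,e\rangle^2\le\|T\|^2\le\frac{\beta^2}{\sqrt r}\;.
\]
By induction on $j$, all the variables $X_j(e)$ and $X_j(Y_i)/\beta$ with $i<j\le k$ converge jointly to independent standard Gaussians. Divide~\eqref{eq:margin} by $\beta$, and pass to subsequences along which $\tau$ converges in $[0,\infty]$.\qed

\subsection{Proof of Lemma~\ref{lem:four}}

Since $u=0$, we may rescale $T$ so that $\beta=1$. Write $\eps_{ij}:=\sgn X_i(Y_j)$. By the formula for Gaussian quadrant probabilities,
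\[
\rho:=\EE[\eps_{31}\eps_{32}\mid X_1,X_2]=\frac2\pi\arcsin\gamma\;,\qquad\text{where }\gamma:=\frac{\xi}{\|Y_1\|\|Y_2\|}\;,\quad\xi:=\langle Y_1,Y_2\rangle\;.
\]
Given dice $1$ and $2$, a third die beats both with probability $(1+\rho)/4$. By symmetry $\EE\rho=0$, so the cycle probability is $1-3/4$. Let $q:=\EE\rho^2$. As observed in~\cite{CH25}, the probability that four dice are transitive is six times the probability that dice $3$ and $4$ both beat dice $1$ and $2$. So it equals $6\EE((1+\rho)/4)^2=\frac38(1+q)$.

We can write $\xi=\sum_j\lambda_j^2G_jG_j'$ and $\|Y_1\|^2=\sum_j\lambda_j^2G_j^2$, with independent standard Gaussians. Hence $\EE\xi^2=1/r$, $\EE\xi^4\le9/r^2$ and $\EE(\|Y_1\|^2-1)^4=\cO(r^{-2})$. Since $|\rho|\le|\gamma|$,
\begin{equation}\label{eq:fourth}
\EE\rho^4\le16\EE\xi^4+2\Pr\big[\|Y_1\|^2<1/2\big]=\cO(r^{-2})\;.
\end{equation}
In the other direction, $|\rho|\ge\frac2\pi|\gamma|$, and by the Cauchy--Schwarz and Hölder inequalities,
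\[
\EE\gamma^2\ge(\EE|\xi|)^2\ge\frac{(\EE\xi^2)^3}{\EE\xi^4}\ge\frac1{9r}\;.
\]
So $q=\Theta(1/r)$. As $r\to\infty$, the difference $r\rho^2-\frac4{\pi^2}r\xi^2$ tends to zero in probability and is bounded in $L^2$. Therefore $rq\to4/\pi^2$.\qed

\subsection{Proof of Lemma~\ref{lem:many}}

We again take $\beta=1$.

\paragraph{Part 1: counting 4-cycles.}
Choose two disjoint groups of $\lfloor k/2\rfloor$ dice. Let $\Gamma$ be the average of $\eps_{ij}\eps_{ij'}\eps_{i'j}\eps_{i'j'}$ over distinct $i,i'$ in the first group and distinct $j,j'$ in the second. In the uniform tournament, $\Gamma$ has mean $0$ and variance $\cO(k^{-4})$.

For Gaussian dice, the conditional expectation of a term given its two dice from either group is a copy of $\rho^2$. Given any three of its dice, it is a copy of $\rho$ up to sign. In particular, $\EE\Gamma=q$. Terms that share no die are independent. The covariance of two terms is at most $\EE\rho^4$ if they share one die, at most $q$ if they share two or three, and at most $1$ if they share four. A fraction $\cO(k^{-t})$ of the pairs of terms share $t$ dice. So, by~\eqref{eq:fourth},
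\[
\Var\Gamma=\cO\big(q^2/k+q/k^2+1/k^4\big)\;.
\]
Since $k^2q\to\infty$, both variances are $o(q^2)$. By Chebyshev's inequality, the event $\Gamma>q/2$ separates the two models.

\paragraph{Part 2: the matrix of margins.}
The distance is nondecreasing in $k$, so we may assume that $k\to\infty$. We show that the margins themselves are close in total variation to independent standard Gaussians. By the normal form of a skew-adjoint operator, the matrix of margins is
\[
\mathbf M=\sum_l\nu_l\big(x_ly_l^\top-y_lx_l^\top\big)\;,\qquad\text{with }\sum_l\nu_l^2=\frac12\;,\quad\max_l\nu_l^2=\cO(1/d)\;,
\]
where $x_l,y_l$ are independent standard Gaussian vectors in $\mathbb R^k$. Let $E:=\sum_l\nu_l^2(x_lx_l^\top-\mathrm{Id})$. Give the antisymmetric matrices the inner product $\langle\Theta,\Theta'\rangle=\sum_{i<j}\Theta_{ij}\Theta'_{ij}$. Then $\langle\Theta,\mathbf M\rangle=\sum_l\nu_lx_l^\top\Theta y_l$. So, given the $x_l$, the matrix $\mathbf M$ is a centered Gaussian with covariance $\mathrm{Id}+\mathcal L_E$, where $\mathcal L_E\Theta:=E\Theta+\Theta E$. The eigenvalues of $\mathcal L_E$ are the sums of pairs of eigenvalues of $E$. By polarization, for symmetric $E$ and $E'$,
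\[
\tr(\mathcal L_E\mathcal L_{E'})=\tr(EB)\;,\qquad\text{where }B:=(k-2)E'+(\tr E')\,\mathrm{Id}\;.
\]

We use the bound $\EE e^{z(G^2-1)}\le e^{2z^2}$, valid for a standard Gaussian $G$ and $|z|\le1/4$. It gives $\Pr[|v^\top Ev|>t]\le2e^{-\Omega(dt^2)}$ for unit vectors $v$ and $0<t\le1$. Take a union bound over a $1/4$-net of size at most $9^k$. For a large constant $C$, the event $\mathcal E:=\{\|E\|\le C\sqrt{k/d}\}$ then has probability $1-o(1)$.

Let $f$ be the density of the measure $\Pr[\{\mathbf M\in\cdot\,\}\cap\mathcal E]$ with respect to the standard Gaussian measure. Let $E'$ be an independent copy of $E$, with corresponding event $\mathcal E'$. Integrating against the standard Gaussian measure, we get $\int f=1-o(1)$ and
\[
\int f^2=\EE\big[\det(\mathrm{Id}-\mathcal L_E\mathcal L_{E'})^{-1/2};\ \mathcal E\cap\mathcal E'\big]\le e^{\cO(k^4/d^2)}\,\EE\big[e^{\tr(EB)/2};\ \mathcal E'\big]\;.
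\]
Here we expanded the logarithm of the determinant, using that $\|\mathcal L_E\mathcal L_{E'}\|=\cO(k/d)$ and that the dimension is less than $k^2$.

On $\mathcal E'$, the eigenvalues $b_1,\ldots,b_k$ of $B$ are $\cO(k^{3/2}d^{-1/2})$. Given $E'$, the variable $\tr(EB)$ is distributed as $\sum_{l,i}\nu_l^2b_i(G_{li}^2-1)$, with independent standard Gaussians $G_{li}$. The coefficients are $o(1)$, and their squares sum to $\cO(k^4/d^2)$. Hence $\int f^2\le e^{\cO(k^4/d^2)}=1+o(1)$, and so $\int(f-1)^2=o(1)$. Thus $\mathbf M$ is within $o(1)$ of a standard Gaussian antisymmetric matrix in total variation. The signs of such a matrix form a uniformly random tournament.\qed

\end{document}
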